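\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture*}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\bS}{\mathbf{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Int}{\operatorname{\mathsf{Int}}}
\newcommand{\Intv}{\underline{\mathsf{Int}}}
\newcommand{\den}{\operatorname{\mathsf{den}}}

\begin{document}

\title[A short proof of the denominator conjecture for some surfaces]
{A short proof of the denominator conjecture for strong admissible
triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

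\begin{abstract}
The denominator conjecture of Fomin and Zelevinsky predicts that a cluster
monomial can be recovered from its denominator vector. Fu and Geng, and
independently Yurikusa, proved it for surface cluster algebras whose initial
seed comes from a strong admissible tagged triangulation. We give a short
elementary proof. The denominator vector has two entries at each puncture.
Their sum and their minimum are normal coordinates of a system of untagged
arcs, and their difference restores the tags.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cluster algebra $\cA$, in the sense of Fomin and Zelevinsky \cite{FZ02}, is
generated by its \emph{cluster variables}. These come in $n$-element sets
called \emph{clusters}. A product of variables from one cluster, with
repetitions allowed, is a \emph{cluster monomial}. We work with trivial
coefficients and fix a cluster $\mathbf{x}=(x_1,\dots,x_n)$. By the Laurent
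phenomenon, a cluster monomial has the form
\[
\mathbf{m}=\frac{f(x_1,\dots,x_n)}{x_1^{d_1}\cdots x_n^{d_n}}
\]
for a polynomial $f$ that none of the $x_i$ divides. Its \emph{denominator
vector} is $\den(\mathbf{m})=(d_1,\dots,d_n)$.

\begin{conjecture*}[{\cite[Conjecture 4.17]{FZ04},
\cite[Conjecture 7.6]{FZ07}}]
For every choice of $\mathbf{x}$, the map $\den$ is injective on the cluster
monomials of $\cA$.
\end{conjecture*}

This is known in rank two \cite{SZ}, for acyclic initial seeds
\cite{CK06,CK08,RS}, and in finite type \cite{FuG22,FuG24b}. It fails in
general: a counterexample due to Fei is recorded in \cite{Y}.

For the cluster algebra $\cA_\bT$ of a tagged triangulation $\bT$ of a marked
surface with boundary, the conjecture is a statement about curves. By
\cite{FST}, cluster monomials correspond to multisets $\cM$ of pairwise
compatible tagged arcs, and denominator vectors become intersection vectors
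$\Intv_\bT(\cM)$. Following Fu and Geng \cite{FuG24a}, call $\bT$
\emph{strong admissible} if it has no loops and joins each puncture $P$ to the
boundary by a conjugate pair $a_P^-,a_P^{\bowtie}$.

The purpose of this paper is to give a short proof of the conjecture for such
$\bT$. Let $\bT^\circ$ be the ideal triangulation in which each of these pairs
is replaced by its underlying arc $a_P$ and the loop $l_P$ around $a_P$. Let
$\cM^\diamond$ be obtained from $\cM$ by turning conjugate pairs into loops
and forgetting the tags. Write $d_P^-$ and $d_P^{\bowtie}$ for the two entries
of $\Intv_\bT(\cM)$ at $P$. The proof rests on the following count.

\begin{theorem}[Theorem \ref{t:count}]\label{t:intro-count}
Suppose that $\bT$ is strong admissible and $\cM\cap\bT=\emptyset$. Then
$\cM^\diamond$ has a drawing in normal position with respect to $\bT^\circ$
that crosses $l_P$ and $a_P$ exactly
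\[
d_P^-+d_P^{\bowtie}\qquad\text{and}\qquad \min(d_P^-,d_P^{\bowtie})
\]
times, respectively, and crosses each remaining arc $b$ exactly
$\Int(b|\cM)$ times.
\end{theorem}

Crossing numbers determine a normal drawing, and the differences
$d_P^{\bowtie}-d_P^-$ determine the tags. This yields the main theorem of
\cite{FuG24a}.

\begin{theorem}[Theorems \ref{t:main} and \ref{t:cluster}]\label{t:intro-main}
Let $\bT$ be a strong admissible tagged triangulation of a marked surface.
\begin{itemize}
\item[(1)] A finite multiset of pairwise compatible tagged arcs is determined
by its intersection vector with respect to $\bT$.
\item[(2)] A cluster monomial of $\cA_\bT$ is determined by its denominator
vector with respect to the seed of $\bT$.
\end{itemize}
\end{theorem}

We know of two earlier proofs. Fu and Geng \cite{FuG24a} modify $\bT$
according to $\cM$ and compare tagged with untagged intersection numbers case
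by case, following throughout the correction term that \cite{FST} attaches to
loops. They then reassemble arcs from segments by a criterion for tilings
proved in \cite{FuG22}. Yurikusa \cite[Theorem 1.7]{Y} independently obtained
a more general result, which covers every $\bT$ with no loops and no arcs
between punctures. His proof passes through $f$-vectors, the intersection
numbers of \cite{QZ}, and a theory of modifications of multisets of curves.

Several of our ingredients come from this literature. The passage from $\cM$
to $\cM^\diamond$ goes back to \cite{FST} and is used in both proofs. Reading
the tags from differences of entries, and the initial arcs from negative
entries, is done in \cite{FuG24a}. The sum in Theorem \ref{t:intro-count} is a
form of \cite[Proposition 2.3]{Y}, and both formulas are implicit in the
computations of \cite[Section 4]{FuG24a}. Section \ref{s:untagged} is the
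classical argument for normal coordinates (see \cite{Mo}), which we give in
full. The simplification comes from forming $\cM^\diamond$ on one fixed
drawing, by reconnecting segments inside the self-folded triangles. Nothing
moves outside these triangles, and the new drawing only has to be normal, not
minimal. So we never compute an intersection number of a new loop, and the
correction term, the modified triangulation and the tilings are not needed. No
result of \cite{FuG22,FuG24a,FuG24b,Y} is used.

Section \ref{s:surfaces} fixes the terminology for surfaces and drawings.
Section \ref{s:untagged} treats untagged arcs. Theorem \ref{t:intro-count} and
Theorem \ref{t:intro-main}(1) are proved in Section \ref{s:tagged}, and
Theorem \ref{t:intro-main}(2) is deduced in Section \ref{s:cluster}.

\section{Marked surfaces}\label{s:surfaces}

\subsection{Arcs and ideal triangulations}
We use the conventions of \cite{FST}. Let $\bS$ be a compact connected
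oriented surface with non-empty boundary, and let $\bM$ be a finite set of
marked points meeting every boundary component. Interior marked points are
\emph{punctures}. As usual, we exclude the monogon with at most one puncture
and the unpunctured digon and triangle. All multisets are finite.

An \emph{arc} is a curve with endpoints in $\bM$ that is otherwise simple and
disjoint from $\bM\cup\partial\bS$, and that cuts out no unpunctured monogon
or digon. Arcs are taken up to isotopy. An arc with equal endpoints is a
\emph{loop}. We write $\Int^A(\alpha|\beta)$ for the least number of crossings
of $\alpha$ and $\beta$ outside $\bM$, and call the two arcs \emph{compatible}
if it is zero. Intersection numbers are extended additively to multisets.

An \emph{ideal triangulation} $\bU$ is a maximal set of pairwise compatible
arcs. It cuts $\bS$ into triangles. We regard each triangle as cut out of
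$\bS$, so that it has three distinct vertices and three distinct sides. A
triangle is \emph{self-folded} if two of its sides are glued in $\bS$ to one
arc $a$. Their common vertex is then a puncture $P$, and the third side is a
loop $l$ bounding a monogon around $a$.

\subsection{Normal drawings}
A \emph{drawing} of a multiset $\cC$ of pairwise compatible arcs consists of
one curve for each member, such that the curves meet only at their endpoints.
It is \emph{normal} with respect to $\bU$ if it is transverse to $\bU$ and is
cut by $\bU$ into finitely many segments of the following two kinds:
\begin{itemize}
\item a \emph{corner segment} at a vertex of a triangle joins the interiors of
the two sides at that vertex;
\item a \emph{vertex segment} joins a vertex of a triangle to the interior of
the opposite side.
\end{itemize}
We write $w(e)$ for the number of crossing points of the drawing with a side
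$e$. It is zero if $e$ lies in $\partial\bS$.

\begin{lemma}\label{l:drawing}
If $\cC\cap\bU=\emptyset$, then $\cC$ has a normal drawing with
$w(e)=\Int^A(e|\cC)$ for all $e\in\bU$, in which the copies of each arc run
side by side in a thin strip.
\end{lemma}

\begin{proof}
Make each triangle of $\bU$ an ideal hyperbolic triangle and glue with zero
shear. This gives a complete hyperbolic metric on $\bS\setminus\bM$. It is
standard that every arc has a geodesic representative, and that distinct
geodesic arcs cross the least possible number of times
(cf.\ \cite[Section 1.2]{FM}). A geodesic other than a side meets an ideal
triangle only in corner and vertex segments. Replace each geodesic of $\cC$ by
as many nearby parallel copies as its multiplicity.
\end{proof}

\section{Multisets of arcs determined by their crossing numbers}
\label{s:untagged}

Fix a normal drawing and a triangle with vertices $1,2,3$, and let side $i$ be
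opposite to vertex $i$. Let $w_i$ be the number of crossing points on side
$i$. Let $u_i$ and $v_i$ be the numbers of corner segments and of vertex
segments at vertex $i$. For $\{i,j,k\}=\{1,2,3\}$ we have $w_i=v_i+u_j+u_k$,
and hence
\begin{equation}\label{e:triangle}
w_i-w_j-w_k=v_i-v_j-v_k-2u_i.
\end{equation}
If $v_i>0$, then $u_i=v_j=v_k=0$, because segments do not cross. If $v_i=0$,
the right-hand side is at most $0$. Therefore
\begin{equation}\label{e:vertex}
v_i=\max(0,\,w_i-w_j-w_k).
\end{equation}

\begin{theorem}\label{t:normal}
If two multisets of arcs have normal drawings with the same numbers $w(e)$,
$e\in\bU$, then they are equal.
\end{theorem}

\begin{proof}
After an isotopy preserving every arc of $\bU$, the two drawings have the same
crossing points. By \eqref{e:vertex} and \eqref{e:triangle}, they have the
same numbers $v_i$ and $u_i$ in each triangle. Since segments do not cross,
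the corner segments at a vertex are nested, and along side $i$ from $j$ to $k$
we meet first the $u_j$ corner segments at $j$, then the $v_i$ vertex
segments, and then the $u_k$ corner segments at $k$. So in every triangle the
two drawings join the same pairs of points. As a triangle is a disc, they are
isotopic.
\end{proof}

\begin{lemma}\label{l:folded}
In a self-folded triangle with puncture $P$, inner arc $a$ and loop $l$, a
normal drawing consists of $w(a)$ curves from $l$ to $l$, each crossing $a$
once, together with vertex segments from $P$ to $l$.
\end{lemma}

\begin{proof}
Let vertex $1$ be $P$. Then $w_2=w_3=w(a)$, so $v_2=v_3=0$ by
\eqref{e:vertex}. Also $u_1=0$: the innermost corner segment at $P$ would have
both ends at the crossing point of $a$ nearest to $P$, and would be a closed
curve. Thus each crossing point on $a$ joins a corner segment at $2$ to one at
$3$, and all remaining segments are vertex segments at $P$.
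\end{proof}

\section{Multisets of tagged arcs determined by their intersection vectors}
\label{s:tagged}

\subsection{Tagged arcs}
A \emph{tagged arc} $\alpha$ is an arc $\overline\alpha$ with a tag,
\emph{plain} or \emph{notched}, at each end, subject to three rules:
\begin{itemize}
\item[(T1)] $\overline\alpha$ cuts out no once-punctured monogon;
\item[(T2)] ends on $\partial\bS$ are plain;
\item[(T3)] the two ends of a loop have equal tags.
\end{itemize}
Tagged arcs $\alpha$ and $\beta$ are \emph{compatible} if:
\begin{itemize}
\item[(C1)] $\overline\alpha$ and $\overline\beta$ are compatible;
\item[(C2)] when $\overline\alpha\ne\overline\beta$, their tags agree at every
common endpoint;
\item[(C3)] when $\overline\alpha=\overline\beta$, their tags agree at one end
at least.
\end{itemize}
They form a \emph{conjugate pair} if $\overline\alpha=\overline\beta$ and
their tags differ at exactly one end. A \emph{tagged triangulation} is a
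maximal set of pairwise compatible tagged arcs.

From now on, $\cM$ is a multiset of pairwise compatible tagged arcs. Let $p_P$
and $n_P$ be its numbers of plain and notched ends at a puncture $P$, and put
$m_P=\min(p_P,n_P)$.

\begin{lemma}\label{l:both}
If $m_P>0$, then all members of $\cM$ ending at $P$ have the same underlying
arc $\gamma_P$. This arc is not a loop, and only one tag occurs in $\cM$ at
its other endpoint.
\end{lemma}

\begin{proof}
Take $\alpha,\beta\in\cM$ that are plain and notched at $P$, respectively.
Every member ending at $P$ disagrees there with one of them, so the first
claim follows from (C2). By (T3) and (C3), $\gamma_P$ has an endpoint $R\ne P$
at which $\alpha$ and $\beta$ agree. A member with the other tag at $R$ would
have underlying arc $\gamma_P$ by (C2). It would then differ from $\alpha$ or
from $\beta$ at both ends, contrary to (C3).
\end{proof}

\subsection{From tagged arcs to untagged arcs}
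For each puncture $P$ with $m_P>0$, remove from $\cM$ exactly $m_P$ conjugate
pairs over $\gamma_P$, and insert $m_P$ copies of the loop that starts at the
other endpoint of $\gamma_P$ and runs closely around $\gamma_P$ and $P$. By
Lemma \ref{l:both}, different punctures involve different arcs. Then forget
all tags, and call the resulting multiset $\cM^\diamond$.

\begin{lemma}\label{l:recover}
The multiset $\cM$ is determined by $\cM^\diamond$ and the numbers $p_P-n_P$.
\end{lemma}

\begin{proof}
By (T1), the inserted loops are exactly the members of $\cM^\diamond$ that cut
out a once-punctured monogon. The monogon is unique because
$\partial\bS\neq\emptyset$. Replace each such loop by two copies of the arc
inside its monogon, one plain and one notched at the enclosed puncture. Every
end at a puncture $P$ that is still untagged had the majority tag at $P$,
which is given by the sign of $p_P-n_P$.
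\end{proof}

\subsection{Strong admissible triangulations and intersection vectors}
Let $\bT$ be a strong admissible tagged triangulation. Thus $\bT$ has no
loops, and each puncture $P$ is joined to $\partial\bS$ by a conjugate pair in
$\bT$, with $a_P^-$ plain and $a_P^{\bowtie}$ notched at $P$. Let $a_P$ be
their underlying arc and $l_P$ the loop around $a_P$ based at its boundary
endpoint. By Lemma \ref{l:both}, the other arcs of $\bT$ have both ends on
$\partial\bS$. Denote the set of these by $\bT_\partial$. Then
\[
\bT^\circ=\bT_\partial\cup\{a_P,\ l_P : P\text{ a puncture}\}
\]
is the ideal triangulation associated with $\bT$ in \cite[Section 9]{FST}, and
$a_P,l_P$ form a self-folded triangle $\Delta_P$. By (T1) and (T2), every
tagged arc whose underlying arc is in $\bT^\circ$ belongs to $\bT$.

Since $a\in\bT$ is not a loop, its intersection number with a tagged arc
$\beta$, as defined in \cite[Definition 8.4]{FST}, is
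\[
\Int(a|\beta)=\Int^A(\overline a|\overline\beta)+\Int^C(a|\beta)
+\Int^D(a|\beta).
\]
Here $\Int^C(a|\beta)$ is $-1$ if $\overline a=\overline\beta$ and $0$
otherwise, and $\Int^D(a|\beta)$ counts the ends of $\beta$ that lie at an
endpoint of $a$ and disagree there with the tag of $a$. (The fourth term
$\Int^B$ of that definition is zero unless $a$ is a loop.) The
\emph{intersection vector} of $\cM$ is
$\Intv_\bT(\cM)=(\Int(a|\cM))_{a\in\bT}$.

\begin{lemma}\label{l:initial}
The multiplicity of $a\in\bT$ in $\cM$ is $\max(0,-\Int(a|\cM))$.
\end{lemma}

\begin{proof}
We have $\Int(a|a)=-1$. If $\beta$ is conjugate to $a$, then
$\Int(a|\beta)=-1+1=0$. Any other $\beta$ has $\overline\beta\ne\overline a$,
so $\Int(a|\beta)\ge0$, with equality if $\beta$ is compatible with $a$. Hence
$\Int(a|\cM)\ge0$ if $a\notin\cM$, and $\Int(a|\cM)=-k$ if $a$ occurs $k>0$
times.
\end{proof}

\subsection{Multisets determined by their intersection vectors}
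Put $d_P^-=\Int(a_P^-|\cM)$ and $d_P^{\bowtie}=\Int(a_P^{\bowtie}|\cM)$.

\begin{theorem}\label{t:count}
Suppose that $\cM\cap\bT=\emptyset$. Then $p_P-n_P=d_P^{\bowtie}-d_P^-$ for
every puncture $P$, and $\cM^\diamond$ has a normal drawing with respect to
$\bT^\circ$ such that
\[
w(b)=\Int(b|\cM),\qquad w(l_P)=d_P^-+d_P^{\bowtie},\qquad
w(a_P)=\min(d_P^-,d_P^{\bowtie})
\]
for all $b\in\bT_\partial$ and all punctures $P$.
\end{theorem}

\begin{proof}
No underlying arc of $\cM$ is in $\bT^\circ$, so we may draw these arcs as in
Lemma \ref{l:drawing}. The drawing crosses each $b\in\bT_\partial$ exactly
$\Int(b|\cM)$ times. Fix a puncture $P$, and let $c$ be the number of crossing
points on $a_P$. By definition of the intersection numbers,
\[
d_P^-=c+n_P,\qquad d_P^{\bowtie}=c+p_P,
\]
which gives the first claim. By Lemma \ref{l:folded}, the drawing in
$\Delta_P$ consists of $c$ curves crossing $a_P$ and of $p_P+n_P$ segments
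ending at $P$. So it crosses $l_P$ exactly $2c+p_P+n_P=d_P^-+d_P^{\bowtie}$
times.

If $m_P>0$, the segments ending at $P$ are the ends of parallel copies of
$\gamma_P$, by Lemma \ref{l:both}. Detach the two outermost ones from $P$ and
join them to each other around $P$, across $a_P$ (Figure \ref{f:join}). Do
this $m_P$ times in all, each time closer to $P$. Each step turns two copies
of $\gamma_P$ into the loop around $\gamma_P$, keeps the drawing normal, and
adds one crossing point on $a_P$ and none elsewhere. In the end $a_P$ carries
$c+m_P=\min(d_P^-,d_P^{\bowtie})$ crossing points. Doing this at every
puncture gives the required drawing of $\cM^\diamond$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \s in {0,7}{
\begin{scope}[xshift=\s cm]
\draw[blue,thick] (0,-2) .. controls (-2.6,-1.2) and (-2.2,2) .. (0,2)
  .. controls (2.2,2) and (2.6,-1.2) .. (0,-2);
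\draw[blue,thick] (0,-2) -- (0,0.2);
\draw[red,thick] (-1.9,-1.3) .. controls (-0.6,-0.9) and (0.6,-0.9)
  .. (1.9,-1.3);
\draw[red,thick] (0,0.2) -- (0,2.4);
\node[blue] at (-2.15,0.8) {$l_P$};
\node[blue] at (0.4,-1.4) {$a_P$};
\end{scope}}
\draw[red,thick] (-0.9,2.4) -- (0,0.2) -- (0.9,2.4);
\node[red,rotate=-22] at (0.36,1.08) {$\bowtie$};
\draw[red,thick] (6.1,2.4) -- (6.6,0.2) arc (180:360:0.4) -- (7.9,2.4);
\foreach \s in {0,7}{\fill (\s,0.2) circle (2.2pt);
  \fill (\s,-2) circle (2.2pt);}
\node at (-0.4,0.1) {$P$};
\draw[->,thick] (2.7,0.2) -- (4.1,0.2);
\end{tikzpicture}
\caption{The case $c=1$, $p_P=2$, $n_P=1$. Here $d_P^-=2$ and
$d_P^{\bowtie}=3$, and on the right $w(l_P)=5$ and $w(a_P)=2$.}
\label{f:join}
\end{figure}

\begin{theorem}\label{t:main}
Let $\bT$ be strong admissible, and let $\cM$ and $\cN$ be multisets of
pairwise compatible tagged arcs with $\Intv_\bT(\cM)=\Intv_\bT(\cN)$. Then
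$\cM=\cN$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:initial}, each arc of $\bT$ occurs equally often in $\cM$ and
in $\cN$. Deleting these arcs keeps the two vectors equal, so we may assume
that $\cM\cap\bT=\cN\cap\bT=\emptyset$. Theorems \ref{t:count} and
\ref{t:normal} give $\cM^\diamond=\cN^\diamond$. By Theorem \ref{t:count}, the
numbers $p_P-n_P$ also agree for $\cM$ and $\cN$. Lemma \ref{l:recover} now
gives $\cM=\cN$.
\end{proof}

\section{Denominator conjecture for strong admissible triangulations}
\label{s:cluster}

Let $\cA_\bT$ be the cluster algebra of $(\bS,\bM,\bT)$. We use two theorems
of Fomin, Shapiro and Thurston. Since $\partial\bS\ne\emptyset$, there is a
bijection $\beta\mapsto x[\beta]$ from tagged arcs to cluster variables under
which tagged triangulations correspond to clusters \cite[Theorem 7.11]{FST}.
With respect to the initial cluster $(x[a])_{a\in\bT}$, we have
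$\den(x[\beta])=(\Int(a|\beta))_{a\in\bT}$ \cite[Theorem 8.6]{FST}.

\begin{theorem}\label{t:cluster}
If $\bT$ is strong admissible, then two cluster monomials of $\cA_\bT$ with
the same denominator vector with respect to the seed of $\bT$ are equal.
\end{theorem}

\begin{proof}
Every cluster monomial is $x[\cM]=\prod_{\beta\in\cM}x[\beta]$ for a multiset
$\cM$ of pairwise compatible tagged arcs. Denominator vectors add under
products, so $\den(x[\cM])=\Intv_\bT(\cM)$. By Theorem \ref{t:main}, this
vector determines $\cM$, and hence $x[\cM]$.
\end{proof}

\end{document}
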